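\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}

\title{The maximum density of properly colored cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every even $k\ge 4$, we prove that a coloring of the edges of $K_n$ with $k-1$ colors contains at most $(n^k-n)/(k^k-k)$ properly colored copies of $K_k$, and that iterated blowups are the only colorings attaining this bound. In particular, the maximum density of properly $3$-edge-colored $K_4$'s is $2/21$, and every $1$-factorization of $K_k$ has inducibility $k!/(k^k-k)$, the smallest value possible.

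The proof compares two independent random cliques in an optimally weighted coloring. It is self-contained for $k\ge 6$. For $k=4$ it uses the known maximum density of rainbow triangles.
\end{abstract}

\section{Introduction}

How often can a fixed pattern on $k$ vertices occur in a large graph? The limit of its maximum density is its \emph{inducibility}. Pippenger and Golumbic~\cite{PG} introduced this parameter in 1975. They observed that it is at least $k!/(k^k-k)$, the density obtained by substituting the pattern into itself repeatedly. This lower bound is tight for the $5$-cycle~\cite{BHLP}, for long cycles~\cite{long}, for almost all graphs~\cite{FHL,Yuster}, and for random Cayley graphs of large abelian groups~\cite{FSW}. It is also tight for the directed $4$-cycle, by work of Hu, Lidick\'y, Pfender and Volec (see~\cite{BGK}).

For edge-colored graphs, questions of this kind are older still. In 1972, Erd\H os and S\'os (see~\cite{EH}) asked how many rainbow triangles a $3$-edge-colored $K_n$ can have. Their conjecture was confirmed for large $n$ with the help of flag algebras. We will need only the following asymptotic form.

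\begin{theorem}[Balogh, Hu, Lidick\'y, Pfender, Volec and Young~\cite{BHLPVY}]\label{thm:ES}
The maximum number of rainbow triangles in a $3$-edge-coloring of $K_n$ is $(\frac1{15}+o(1))n^3$.
\end{theorem}

There are two natural ways to pass from triangles to larger cliques. One is to keep all the edge colors distinct. Mubayi and Razborov~\cite{MR} determined the inducibility of rainbow tournaments on $k\ge4$ vertices, and Cairncross, Mizgerd and Mubayi~\cite{CMM} did the same for a fixed rainbow coloring of $K_k$ when $k\ge 11$.

The other is to view a rainbow triangle as a clique that is \emph{properly colored}, meaning that adjacent edges have different colors, with as few colors as possible. The chromatic index $\chi'(K_k)$ equals $k-1$ for even $k$ and $k$ for odd $k$.

\begin{problem}\label{prob}
What is the maximum density of properly colored copies of $K_k$ in a large complete graph whose edges are colored with $\chi'(K_k)$ colors?
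\end{problem}

The case $k=3$ is the problem of Erd\H os and S\'os. We have found neither an answer nor an explicit conjecture in the literature for any $k\ge 4$.

\section{New Results}

We solve Problem~\ref{prob} for every even $k$. A proper coloring of $K_k$ with $k-1$ colors is then a $1$-factorization: every vertex sees every color exactly once.

We define \emph{iterated blowups} recursively. A single vertex is an iterated blowup. A larger one is obtained from a properly $(k-1)$-edge-colored $K_k$ by replacing its vertices with $k$ iterated blowups of equal order, where every edge between two parts inherits the color of the corresponding edge of $K_k$. Different steps of the recursion may use different $1$-factorizations.

\begin{theorem}\label{thm:main}
Let $k\ge 4$ be even. A coloring of the edges of $K_n$ with $k-1$ colors contains at most
\[
\frac{n^k-n}{k^k-k}
\]
properly colored copies of $K_k$. Equality holds if and only if $n$ is a power of $k$ and the coloring is an iterated blowup.
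\end{theorem}

The bound also holds for graphs that are not complete, since missing edges can be added and colored arbitrarily. For $k=4$ it reads $(n^4-n)/252$. Thus the construction of Erd\H os and S\'os, which is the iterated blowup for $k=4$, maximizes the number of properly colored $K_4$'s as well as the number of rainbow triangles.

Theorem~\ref{thm:main} counts all $1$-factorizations at once, while the construction can be carried out with any single one of them. Together with the lower bound of Pippenger and Golumbic, this gives the following.

\begin{corollary}
For even $k\ge4$, the answer to Problem~\ref{prob} is $k!/(k^k-k)$. Moreover, every properly $(k-1)$-edge-colored $K_k$ has inducibility $k!/(k^k-k)$.
\end{corollary}

Our proof uses three established tools. We weight the vertices optimally, as in the theory of hypergraph Lagrangians~\cite{FR}. We count cliques by exposing their vertices one at a time and averaging over the orders of exposure, as was done for cycles in~\cite{PG} and, in weighted form, by Kr\'al', Norin and Volec~\cite{KNV}. We look for the parts of the blowup among the vertices that can replace a given vertex of a random copy, as was done for long cycles in~\cite{long}.

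Exposing vertices gives the correct density up to a factor of $k/(k-1)$. The loss comes from first edges that lie inside a part. To remove it, we let one random clique define the parts and measure a second random clique against them. The second-order optimality condition shows that the two cliques are rarely in disagreement. This gives the exact bound directly, without first showing that the coloring is close to a blowup.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and discuss odd $k$ in Section~\ref{sec:remarks}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout, $k\ge4$ is even, and $c$ is a coloring of the pairs of a finite set $V$ with $k-1$ colors. A subset of $V$ is \emph{proper} if it spans a properly colored clique. A proper set of size $k$ is a \emph{block}.

\subsection{Optimal weights}

For a probability measure $\mu$ on $V$, let
\[
M(\mu)=\sum_{Q\text{ a block}}\ \prod_{x\in Q}\mu(x).
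\]

\begin{proposition}\label{prop:weighted}
For every $c$ and $\mu$ we have $M(\mu)\le 1/(k^k-k)$.
\end{proposition}

This implies the bound in Theorem~\ref{thm:main}. Indeed, suppose that $|V|=n\ge2$ and that $V$ has $T$ blocks. Give each pair of sequences in $V^t$ the color of their first differing entries. Under the uniform measure, this coloring satisfies
\begin{equation}\label{eq:iterate}
M\ \ge\ \sum_{i=1}^{t} n^{i-1}\,T\,n^{-ki}\ \longrightarrow\ \frac{T}{n^k-n}\qquad\text{as }t\to\infty .
\end{equation}

To prove the proposition, fix $c$, choose $\mu$ to maximize $M=M(\mu)$, and delete the vertices of weight zero. We may assume that $M\ge 1/(k^k-k)$, that is,
\[
\theta:=\frac1{(k^k-k)M}\le 1 .
\]
Our goal is to show that $\theta=1$. A \emph{random block} takes the value $Q$ with probability $\prod_{x\in Q}\mu(x)/M$. The optimality of $\mu$ is used only through the next lemma.

\begin{lemma}\label{lem:optimal}
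For every $S\subseteq V$, a random block $Q$ satisfies
\[
\PP(Q\subseteq S)\le\mu(S)^k\qquad\text{and}\qquad \E\binom{|Q\cap S|}{2}\le\binom k2\mu(S)^2 .
\]
\end{lemma}

\begin{proof}
For $f\colon V\to[0,\infty)$, comparing $\mu$ with the measure proportional to $f\mu$ gives
\[
\E\prod_{x\in Q}f(x)\le\Big(\sum_x f(x)\mu(x)\Big)^k .
\]
The choice $f=\mathbf 1_S$ proves the first inequality. The choice $f=1+t\mathbf 1_S$ gives $\E(1+t)^{|Q\cap S|}\le(1+t\mu(S))^k$ for all $t\ge-1$, with equality at $t=0$. Hence the coefficients of $t$ on the two sides agree, and the second inequality follows by comparing the coefficients of $t^2$.
\end{proof}

\subsection{Clones and stray vertices}

For a block $Q$ and $x\in Q$, the \emph{clone class} of $x$ is
\[
C_x(Q)=\{x\}\cup\{w\notin Q:\ c(wy)=c(xy)\text{ for all }y\in Q\setminus\{x\}\}.
\]
These $k$ sets are disjoint, since no vertex of $Q$ sees two others in the same color. A vertex in none of them is \emph{stray} for $Q$. We write $\beta(Q)$ for the measure of the stray vertices, and note that $\beta(Q)<1$.

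Let $w$ be stray for $Q$. A pair $xy$ in $Q$ is a \emph{conflict} of $w$ if the triangle $wxy$ is not rainbow. For $x\in Q$, let $x^w$ be the unique vertex of $Q$ with $c(xx^w)=c(xw)$.

\begin{lemma}\label{lem:conflict}
Let $w$ be stray for $Q$. Then every $x\in Q$ lies in a conflict of $w$, namely $xx^w$, and every $z\in Q$ is avoided by at least two conflicts of $w$.
\end{lemma}

\begin{proof}
The first statement holds by the definition of $x^w$. Since $w\notin C_z(Q)$, there is $u\in Q\setminus\{z\}$ with $u^w\ne z$, and $uu^w$ is a conflict avoiding $z$. Let $v\in Q$ satisfy $c(zv)=c(uw)$. Then $v\ne u$, because $u^w\ne z$. Also $v\neq u^w$, since otherwise $v$ would see $u$ and $z$ in the same color. If $v^w\ne z$, then $vv^w$ is a second conflict avoiding $z$. If $v^w=z$, then $c(vw)=c(vz)=c(uw)$, so $uv$ is such a conflict.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $P$ and $Q$ be blocks. If two vertices of $Q$ lie in one clone class of $P$, then at least $k-2$ vertices of $P$ are stray for $Q$. If three vertices of $Q$ do, then at least $k-1$ vertices of $P$ are stray for $Q$.
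\end{lemma}

\begin{proof}
Let $x,y\in Q\cap C_u(P)$ be distinct. Every $v\in P\setminus\{u\}$ satisfies $c(vx)=c(vy)=c(vu)$. Suppose that such a vertex $v$ lies in $C_z(Q)$. Then $z\in\{x,y\}$, as otherwise $c(zx)=c(zy)$. It follows that $c(vu)=c(xy)$, and only one $v$ satisfies this equation. If three vertices of $Q$ lie in $C_u(P)$, then $z$ would have to belong to all three pairs that they form, which is impossible.
\end{proof}

\subsection{Counting blocks from an edge}

Let $Q$ be a block and $e$ a pair in $Q$. Order $Q$ uniformly at random subject to $e$ coming first. For $2\le j\le k-1$, let $S_j$ consist of the first $j$ vertices, and put
\[
a_j=\mu\{w\notin S_j:\ S_j\cup\{w\}\text{ is proper}\}>0,\qquad
\varphi_e(Q)=\E\prod_{j=2}^{k-1}\frac{k-j}{k\,a_j}.
\]
For a graph $H$ on $Q$, define
\[
\Phi(Q,H)=\binom k2^{-1}\sum_{e\in E(H)}\varphi_e(Q).
\]
We bound $\Phi$ from above on average, and from below for each block. Put
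\[
\gamma=1+\frac1k+\dots+\frac1{k^{k-2}}=\frac{k^k-k}{k^{k-1}(k-1)}<\frac k{k-1}.
\]

\begin{lemma}\label{lem:count}
For every graph $R$ on $V$, a random block $Q$ satisfies
\[
\E\,\Phi(Q,R[Q])\le\theta\gamma\sum_{xy\in E(R)}2\mu(x)\mu(y).
\]
\end{lemma}

\begin{proof}
Start from an edge $e$ of $R$. Repeatedly add a vertex that keeps the current set proper, chosen with probability proportional to $\mu$, for as long as this is possible. The probability of ending at a given block $Q\supseteq e$ is
\[
(k-2)!\prod_{x\in Q\setminus e}\mu(x)\cdot\E\prod_{j=2}^{k-1}\frac1{a_j}=k^{k-2}\varphi_e(Q)\prod_{x\in Q\setminus e}\mu(x).
\]
These probabilities sum to at most $1$. Multiplying by $2\prod_{x\in e}\mu(x)$ and summing over $e$, we get
\[
k^{k-1}(k-1)M\cdot \E\,\Phi(Q,R[Q])\le\sum_{xy\in E(R)}2\mu(x)\mu(y).\qedhere
\]
\end{proof}

For $0\le\beta<1$, define $f_0,f_1,f_2$ as follows.
\[
\renewcommand{\arraystretch}{2.2}
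\begin{array}{c|ccc}
 & f_0(\beta) & f_1(\beta) & f_2(\beta)\\\hline
k=4 & \dfrac1{(1-\beta)(1-\beta/3)} & \dfrac{2}{3(1-\beta)} & \min\Big\{1,\dfrac{9}{16(1-\beta)(2-\beta)}\Big\}\\
k\ge6 & \dfrac{1+\beta/5}{1-\beta} & \dfrac1{2(1-\beta)} & \min\Big\{1,\dfrac{7\beta}{20(1-\beta)}\Big\}
\end{array}
\]

\begin{lemma}\label{lem:values}
Let $Q$ be a block, let $\beta=\beta(Q)$, and let $H$ be a graph on $Q$.
\begin{enumerate}
\item[(a)] If $H$ is complete, then $\Phi(Q,H)\ge f_0(\beta)$.
\item[(b)] If the complement of $H$ is a matching, then $\Phi(Q,H)\ge f_1(\beta)$.
\item[(c)] If $H$ contains a spanning complete bipartite graph with nonempty sides, then $\Phi(Q,H)\ge f_2(\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first estimate $\varphi_e$ for a single pair $e=xy$. Let $s_e=\sum_{z\in Q\setminus e}\mu(C_z(Q))$, and let $t_e$ be the measure of the set $W_e$ of stray vertices for which $e$ is not a conflict.

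A vertex of $C_z(Q)$ contributes to $a_j$ only if $z\notin S_j$. For $z\notin e$, this has probability $(k-j)/(k-2)$. A stray vertex $w$ contributes only if $S_j$ contains no conflict of $w$. In particular, it must lie in $W_e$, and the vertex $x^w\in Q\setminus e$ must lie outside $S_j$. Let $p_j(w)$ be the probability that $S_j$ contains no conflict of $w$, given that $x^w\notin S_j$. Then
\begin{equation}\label{eq:aj}
\frac{k\,\E a_j}{k-j}\le\frac k{k-2}\Big(s_e+\sum_{w\in W_e}\mu(w)p_j(w)\Big).
\end{equation}

Fix $w\in W_e$, and add the $k-3$ vertices of $Y=Q\setminus\{x,y,x^w\}$ to $e$ in random order. By Lemma~\ref{lem:conflict}, two conflicts of $w$ lie in $e\cup Y$. Thus $p_{k-1}(w)=0$, and $\sum_{j=2}^{k-2}p_j(w)$ is the expected number of steps until a conflict appears.

Recall that the last of $r$ given vertices of $Y$ has expected position $(k-2)r/(r+1)$. If one of the two conflicts meets $e$, then the expected number of steps is at most $(k-2)/2$. This is always the case for $k=4$. Otherwise both conflicts lie in $Y$, and together they cover at least three vertices. As $\min\{a,b\}=a+b-\max\{a,b\}$, the expectation is then at most $(k-2)(\frac23+\frac23-\frac34)=\frac7{12}(k-2)$.

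Put $\eta=2$ if $k=4$, and $\eta=\frac{7k}{12(k-3)}$ if $k\ge6$. The reciprocal of a product of positive variables is convex. Hence Jensen's inequality, \eqref{eq:aj}, and the AM--GM inequality over $2\le j\le k-2$ give
\[
\varphi_e(Q)\ge\Big(\frac{ks_e}{k-2}\Big)^{-1}\Big(\frac{ks_e}{k-2}+\eta t_e\Big)^{-(k-3)}.
\]

Now we average over the edges of $H$. Let $\omega=|E(H)|/\binom k2$ and $\rho=\frac k{k-2}\big(1-\delta(H)/|E(H)|\big)$, where $\delta(H)$ is the minimum degree. Suppose that for each stray vertex, at most a $\lambda$-fraction of the edges of $H$ are not conflicts. The average of $ks_e/(k-2)$ is at most $\rho(1-\beta)$, and the average of $t_e$ is at most $\lambda\beta$. By Jensen's inequality again,
\begin{equation}\label{eq:H}
\Phi(Q,H)\ge\frac{\omega}{\rho(1-\beta)\big(\rho(1-\beta)+\eta\lambda\beta\big)^{k-3}}.
\end{equation}
Deleting edges only decreases $\Phi$. We may therefore assume that the matching in (b) is perfect, and that $H$ itself is complete bipartite in (c).

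\medskip
\noindent\textbf{Case (i): $k=4$.} By Lemma~\ref{lem:conflict}, the pairs that are not conflicts of a given stray vertex form a matching. So we may take $(\omega,\rho,\lambda)$ to be $(1,1,\frac13)$ in (a), $(\frac23,1,\frac12)$ in (b), and $(\frac12,\frac43,\frac13)$ in (c). Substituting in~\eqref{eq:H} gives the three bounds.

\medskip
\noindent\textbf{Case (ii): $k\ge6$.} In (a), we have $\omega=\rho=1$. A stray vertex has at least $k/2$ conflicts, so we may take $\lambda=\frac{k-2}{k-1}$, and then $\eta\lambda\le\frac{14}{15}$. The bound follows since $(1-\beta/15)^{-3}\ge1+\beta/5$.

In (b), we have $\omega\ge\frac45$ and $\rho=1$, and we take $\lambda=1$. The last factor in the denominator of~\eqref{eq:H} is at most $(7/6)^3<\frac85$ for $k=6$, and at most $1$ for $k\ge8$.

In (c), we have $\rho\le\frac k{k-1}$. If $H$ is a star, then $\omega=\frac2k$, and we may take $\lambda=\frac{k-2}{k-1}$ because its center lies in a conflict. Otherwise $\omega\ge\frac85\cdot\frac2k$, and we take $\lambda=1$. Write $c_k=\frac2k(\frac{k-1}k)^{k-2}$. Using $1-u\le \ee^{-u}$ in~\eqref{eq:H}, we obtain the respective lower bounds
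\[
\frac{c_k\,\ee^{(5k-22)\beta/12}}{1-\beta}\qquad\text{and}\qquad\frac85\cdot\frac{c_k\,\ee^{(5k-29)\beta/12}}{1-\beta}.
\]
Both increase with $\beta$, and $f_2(\frac34)=1$, so it is enough to consider $0<\beta\le\frac34$. In this range the second bound exceeds the first, as $\ee^{7/16}<\frac85$. It remains to check that
\[
c_k\,\ee^{(5k-22)\beta/12}\ge\tfrac7{20}\beta .
\]
For $k=6$, the function $\ee^{2\beta/3}/\beta$ is decreasing, and at $\beta=\frac34$ we have $c_6\,\ee^{1/2}>0.265>\frac{21}{80}$. For $k\ge8$, the estimates $c_k\ge\frac{2}{\ee(k-1)}$ and $\ee^u\ge\ee u$ show that the left side is at least $\frac{5k-22}{6(k-1)}\beta\ge\frac37\beta$.
\end{proof}

\subsection{Comparing two random blocks}\label{sec:two}

Call a block $Q$ \emph{clean} if $\beta(Q)\le\frac15$ when $k=4$, and if $\beta(Q)\le\frac12$ when $k\ge6$. Let $p$ be the probability that a random block is clean.

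\begin{lemma}\label{lem:clean}
We have $p\ge\frac45$ if $k=4$, and $p\ge\frac56$ if $k\ge6$.
\end{lemma}

\begin{proof}
Let $k\ge6$. Lemma~\ref{lem:count} with $R$ complete and Lemma~\ref{lem:values}(a) give $\E f_0(\beta(Q))\le\gamma<\frac65$. Now $f_0\ge1$ everywhere, and $f_0(\beta)>\frac{11}5$ for $\beta>\frac12$. Hence $1-p\le\frac16$.

Let $k=4$. Theorem~\ref{thm:ES}, applied to large blowups of $c$ with part sizes proportional to $\mu$, shows that the sum of $\mu(x)\mu(y)\mu(z)$ over all rainbow triangles $\{x,y,z\}$ is at most $\frac1{15}$. The vertices that complete the triangle $Q\setminus\{x\}$ to a block are exactly those of $C_x(Q)$. Therefore
\[
\E\,\frac{16}{1-\beta(Q)}\le\E\sum_{x\in Q}\frac1{\mu(C_x(Q))}\le\frac1{15M}\le\frac{252}{15}.
\]
So $1/(1-\beta(Q))$ has mean at most $\frac{21}{20}$. It is always at least $1$, and it exceeds $\frac54$ when $Q$ is not clean. Hence $1-p\le\frac15$.
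\end{proof}

For a block $P$, let $R_P$ be the graph on $V$ whose edges are the pairs not contained in a clone class of $P$. For two blocks $P$ and $Q$, define
\[
\Psi(P,Q)=\begin{cases}1&\text{if $Q$ is contained in a clone class of $P$,}\\ \Phi(Q,R_P[Q])&\text{otherwise.}\end{cases}
\]
Also, put $h(\beta)=(2\beta-\beta^2)/(k-1)$. We estimate the mean of $\Psi$ in two ways.

\begin{lemma}\label{lem:upper}
For a fixed block $P$ and a random block $Q$, we have $\E\,\Psi(P,Q)\le1+h(\beta(P))$. The inequality is strict if $\theta<1$.
\end{lemma}

\begin{proof}
Let $\sigma=1-\beta(P)$, and let $\sigma\zeta_1,\dots,\sigma\zeta_k$ be the measures of the clone classes of $P$. The $\zeta_i$ are positive and sum to $1$. By Lemmas~\ref{lem:count} and~\ref{lem:optimal},
\begin{equation}\label{eq:upper}
\E\,\Psi(P,Q)\le\theta\gamma\Big(1-\sigma^2\sum_i\zeta_i^2\Big)+\sigma^k\sum_i\zeta_i^k .
\end{equation}
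Let $u_i=\zeta_i(1-\zeta_i)$. Since $u_i-u_j=(\zeta_i-\zeta_j)(1-\zeta_i-\zeta_j)$, the sequences $(u_i)$ and $(\zeta_i)$ are similarly ordered. Chebyshev's sum inequality gives $\sum u_i\zeta_i\ge\frac1k\sum u_i$. The function $g(\zeta)=1+\zeta+\dots+\zeta^{k-2}$ is convex and increasing on $[0,1]$, so
\[
1-\sum_i\zeta_i^k=\sum_iu_i\,g(\zeta_i)\ge g(1/k)\sum_iu_i=\gamma\Big(1-\sum_i\zeta_i^2\Big).
\]
Hence the right side of~\eqref{eq:upper} is at most $\gamma(1-\sigma^2)+\sigma^2\le1+\frac{1-\sigma^2}{k-1}=1+h(\beta(P))$. If $\theta<1$, then it is strictly smaller, because $\sum\zeta_i^2<1$.
\end{proof}

Now fix $Q$ instead, and let $P$ be a random block conditioned on being clean. Consider the largest number of vertices of $Q$ in one clone class of $P$. Let $\pi_0$, $\pi_1$ and $\pi_2$ be the probabilities that this number is at most $1$, exactly $2$, and at least $3$, respectively.

\begin{lemma}\label{lem:lower}
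Let $Q$ and $P$ be as above, and let $\beta=\beta(Q)$. Then
\[
\E\,\Psi(P,Q)\ge\begin{cases}1+h(\beta)/p&\text{if $Q$ is clean,}\\1&\text{otherwise.}\end{cases}
\]
The inequality is strict if $Q$ is clean and $\beta>0$, and also if $Q$ is not clean and $\pi_0>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:values} and the fact that $f_2\le1$,
\[
\E\,\Psi(P,Q)\ge L:=\pi_0f_0+\pi_1f_1+\pi_2f_2 .
\]
Lemma~\ref{lem:merge}, and Lemma~\ref{lem:optimal} applied to the set of vertices that are stray for $Q$, give
\begin{equation}\label{eq:pi}
\binom{k-2}2\pi_1+\binom{k-1}2\pi_2\le\binom k2\frac{\beta^2}p .
\end{equation}
If $f_2=1$, then $\beta>\frac12$. In this case $Q$ is not clean and $f_0,f_1>1$, so the lemma holds. From now on we assume that $f_2<1$.

\medskip
\noindent\textbf{Case (i): $k=4$.} By Lemma~\ref{lem:clean} and~\eqref{eq:pi}, we have $\pi_1+3\pi_2\le8\beta^2$ and $h(\beta)/p\le\frac56\beta$. As $f_1\le\frac23f_0$, we have $f_0\le3(f_0-f_1)$, and therefore
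\[
L\ge f_0-(\pi_1+3\pi_2)(f_0-f_1)\ge f_0-8\beta^2(f_0-f_1)=1+\beta\cdot\frac{12-27\beta-16\beta^2}{9-12\beta+3\beta^2}.
\]
The last fraction exceeds $\frac56$ for $\beta\le\frac15$, since this amounts to $34\beta+37\beta^2<9$. It is positive for $\beta\le\frac9{25}$.

Now let $\beta>\frac9{25}$, so that $8\beta^2>1$ and $f_1>f_2$. As $f_0-f_1\ge\frac12(f_1-f_2)$,
\[
L\ge f_1-\tfrac12(f_1-f_2)(\pi_1+3\pi_2-1)\ge f_1-\tfrac12(f_1-f_2)(8\beta^2-1).
\]
The inequality $(2\beta-1)^2\ge0$ gives $\frac9{16(2-\beta)}\ge\frac{1+\beta}4$, and hence $(1-\beta)(f_1-f_2)\le\frac{5-3\beta}{12}$. Consequently,
\[
24(1-\beta)(L-1)\ge24\beta^3-40\beta^2+21\beta-3=(3\beta-1)\Big(8\big(\beta-\tfrac23\big)^2-\tfrac19\Big)+\tfrac49>0 .
\]

\noindent\textbf{Case (ii): $k\ge6$.} Here $\binom{k-2}2\ge\frac25\binom k2$ and $\binom{k-1}2\ge\frac23\binom k2$. So Lemma~\ref{lem:clean} and~\eqref{eq:pi} give $3\pi_1+5\pi_2\le9\beta^2$ and $h(\beta)/p\le\frac6{25}(2\beta-\beta^2)$.

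Let $\beta\le\frac12$. As $f_1\ge\frac25f_0$, we have $L\ge f_0\big(1-\frac15(3\pi_1+5\pi_2)\big)\ge f_0\big(1-\frac95\beta^2\big)$. Thus
\[
(1-\beta)\Big(L-1-\tfrac6{25}(2\beta-\beta^2)\Big)\ge\tfrac3{25}\,\beta\,(6-9\beta-5\beta^2),
\]
and the last factor is positive.

Let $\beta>\frac12$. Then $f_1>f_2$, and $\beta<\frac34$ because $f_2<1$. In this range $f_0-f_1\ge\frac32(f_1-f_2)$, so
\[
L\ge f_1-\tfrac12(f_1-f_2)(3\pi_1+5\pi_2-3)\ge f_1-\tfrac12(f_1-f_2)(9\beta^2-3).
\]
This rearranges to
\[
40(1-\beta)(L-1)\ge63\beta^3-90\beta^2+19\beta+10 .
\]
The cubic is decreasing on $[\frac12,\frac34]$ and equals $\frac{13}{64}$ at $\frac34$. Hence $L>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weighted}]
Let $Q$ be a random block, and let $P$ be an independent random block conditioned on being clean. By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
\begin{equation}\label{eq:final}
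1+\frac1p\,\E\big[h(\beta(Q))\mathbf 1_{Q\text{ clean}}\big]\ \le\ \E\,\Psi(P,Q)\ \le\ 1+\E\,h(\beta(P)).
\end{equation}
The two outer expressions are equal, while the second inequality is strict if $\theta<1$. Therefore $\theta=1$.
\end{proof}

\subsection{Proof of uniqueness}

In any blowup, a block either lies inside one part or has at most one vertex in each part. Indeed, two vertices of one part are seen in the same color by every vertex outside it. By induction, an iterated blowup on $n$ vertices has exactly $(n^k-n)/(k^k-k)$ blocks.

Conversely, suppose that a coloring of a set $V$ with $|V|=n\ge2$ has $T=(n^k-n)/(k^k-k)$ blocks. Then $n\ge k$. Equip $\Omega=V^{\mathbb N}$ with the uniform product measure $\mu$, and color its pairs by their first differing entries. A block of $\Omega$ consists of $k$ sequences that agree before some position $t$, its \emph{depth}, and whose $t$-th entries form a block of $V$. Its clone classes, its stray set and the sets measured by the $a_j$ depend only on the first $t$ coordinates.

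As in~\eqref{eq:iterate}, we have $M(\mu)=1/(k^k-k)$. Proposition~\ref{prop:weighted}, applied to $V^t$ with $t\to\infty$, shows that no reweighting that depends on finitely many coordinates increases $M$. Thus Lemma~\ref{lem:optimal} holds for all the sets to which it was applied. The preceding arguments therefore apply to $\Omega$, with integrals in place of sums and with $\theta=1$. Equality holds throughout~\eqref{eq:final}, so Lemma~\ref{lem:lower} is tight for almost every $Q$.

A block of depth greater than $1$ has $\beta\ge1-1/n$ and is not clean. Blocks of depth $1$ correspond to blocks of $V$, each of which has positive probability. We conclude that, under the uniform measure on $V$:
\begin{enumerate}
\item[(a)] clean blocks exist, and they have no stray vertices;
\item[(b)] a block with at most one vertex in each clone class of a clean block is itself clean.
\end{enumerate}

Fix a clean block $P$ of $V$. By (a), the sets $V_x=C_x(P)$ partition $V$. Take distinct $x,y\in P$, and take $u\in V_x$ and $w\in V_y$. We claim that $c(uw)=c(xy)$. This is clear if $u=x$ or $w=y$, so assume otherwise.

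By (a) and (b), the block $P'=(P\setminus\{x\})\cup\{u\}$ has no stray vertices. So $w\in C_z(P')$ for some $z\in P'$. Choose $v\in P\setminus\{x,y,z\}$. Then $c(vz)=c(vw)=c(vy)$, which forces $z=y$. Hence $c(uw)=c(uy)=c(xy)$, as claimed.

The coloring is thus a blowup of $P$, with parts of sizes $n_x=|V_x|$. Applying the upper bound inside each part,
\[
n^k-n=(k^k-k)T\le(k^k-k)\prod_{x\in P}n_x+\sum_{x\in P}n_x^k-n .
\]
On the other hand, the AM--GM inequality for the $k^k-k$ mixed terms in the expansion of $(\sum n_x)^k$ gives $n^k-\sum n_x^k\ge(k^k-k)\prod n_x$, with equality only if all the $n_x$ are equal. So the parts have equal size, and each of them attains the bound. By induction, each is an iterated blowup. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding Remarks}\label{sec:remarks}

The only computer-assisted ingredient is Theorem~\ref{thm:ES}. It is used once, in Lemma~\ref{lem:clean}, to show that most blocks are clean when $k=4$. Any other proof that $p\ge\frac45$ would remove this dependence.

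Problem~\ref{prob} remains open for odd $k\ge5$. The natural candidate is an iterated blowup of a properly $k$-edge-colored $K_{k+1}$, which is optimal for $k=3$.

\begin{question}
Let $k\ge5$ be odd. Is the maximum density of properly colored copies of $K_k$ in large $k$-edge-colored complete graphs equal to $k!/\big((k+1)^{k-1}-1\big)$?
\end{question}

Our argument does not apply to this case. When $k$ is odd, each vertex of a properly colored $K_k$ misses a color. A vertex outside the clique may then have very few conflicts, and the analogue of Lemma~\ref{lem:conflict} fails.

\begin{thebibliography}{99}

\bibitem{BHLP} J.~Balogh, P.~Hu, B.~Lidick\'y and F.~Pfender, Maximum density of induced 5-cycle is achieved by an iterated blow-up of 5-cycle, \emph{European J. Combin.} 52 (2016), 47--58.

\bibitem{BHLPVY} J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec and M.~Young, Rainbow triangles in three-colored graphs, \emph{J. Combin. Theory Ser. B} 126 (2017), 83--113.

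\bibitem{BGK} \L.~Bo\.zyk, A.~Grzesik and B.~Kielak, On the inducibility of oriented graphs on four vertices, arXiv:2010.11664.

\bibitem{CMM} E.~Cairncross, C.~Mizgerd and D.~Mubayi, Inducibility of rainbow graphs, \emph{Math. Proc. Cambridge Philos. Soc.} (2025).

\bibitem{EH} P.~Erd\H os and A.~Hajnal, On Ramsey like theorems. Problems and results, in \emph{Combinatorics (Oxford, 1972)}, 123--140.

\bibitem{FHL} J.~Fox, H.~Huang and C.~Lee, A solution to the inducibility problem for almost all graphs, manuscript.

\bibitem{FSW} J.~Fox, L.~Sauermann and F.~Wei, On the inducibility problem for random Cayley graphs of abelian groups with a few deleted vertices, \emph{Random Structures Algorithms} 59 (2021), 554--615.

\bibitem{FR} P.~Frankl and V.~R\"odl, Hypergraphs do not jump, \emph{Combinatorica} 4 (1984), 149--159.

\bibitem{KNV} D.~Kr\'al', S.~Norin and J.~Volec, A bound on the inducibility of cycles, \emph{J. Combin. Theory Ser. A} 161 (2019), 359--363.

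\bibitem{MR} D.~Mubayi and A.~Razborov, Polynomial to exponential transition in Ramsey theory, \emph{Proc. London Math. Soc.} 122 (2021), 69--92.

\bibitem{PG} N.~Pippenger and M.~C.~Golumbic, The inducibility of graphs, \emph{J. Combin. Theory Ser. B} 19 (1975), 189--203.

\bibitem{Yuster} R.~Yuster, On the exact maximum induced density of almost all graphs and their inducibility, \emph{J. Combin. Theory Ser. B} 136 (2019), 81--109.

\bibitem{long} \emph{The inducibility of long cycles}, preprint, arXiv:2612.32993 (2026).

\end{thebibliography}

\end{document}
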